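\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\Z{\mathbf{Z}}

\begin{document}

\title[Garside structures generated by half twists]
{Garside structures on the braid groups\\ generated by half twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Artin monoid and the band-generator monoid of Birman, Ko and Lee
are shown to be the only Garside structures on the braid group whose
atoms are half twists, with no restriction on the arcs. More generally,
they are the only homogeneous Garside structures whose atoms are
right-veering.
\end{abstract}

\section{Introduction}

We will determine all Garside structures on the $n$-braid group $B_n$
that are generated by half twists. A set of half twists is recorded by
a graph immersed in the $n$-punctured disk, and two graphs are known to
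give Garside monoids. One is the path of Artin generators, which
underlies Garside's solution of the word and conjugacy problems
\cite{Ga}. The other is the inner-complete graph of band generators,
found by Birman, Ko and Lee \cite{BKL}. Our main result is that for
every $n\ge3$ there is no third graph, however often its edges are
allowed to cross or to wind around the punctures. The proof covers a
much larger class of generators, which includes many pseudo-Anosov
braids:
\begin{quote}\em
Up to conjugation, the Artin monoid and the band-generator monoid are
the only homogeneous Garside structures on $B_n$ whose atoms are
right-veering.
\end{quote}
See Theorem~\ref{main} and Corollary~\ref{garside}. We also prove a
statement that needs neither homogeneity nor finite generation. If a
monoid of right-veering braids contains a planar spanning tree of half
twists, and least common multiples exist in it whenever common
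multiples do, then it is one of the same two monoids
(Theorem~\ref{rigid}).

The closest earlier result is due to Han and Ko \cite{HK}. They
considered linearly spanned graphs without multiple edges, in which two
edges meet at most once, and showed that only the Artin and the
inner-complete graphs carry a finite positive presentation whose monoid
embeds in $B_n$. Their condition on the monoid is weaker than ours, but
their case analysis depends on the restriction on the graph. Birman and
Brendle \cite[Open Problem 10]{BB} asked whether $B_n$ has other
Garside presentations and suggested that it does not; see also
\cite{EK,Go}. Recently Guynee \cite{Gu} showed that the monoid
generated by all positive half twists has no proper Garside family.
Our theorem answers the question of Birman and Brendle for every
presentation by half twists. It does not answer the question for
arbitrary generators. Homogeneity cannot be omitted in general, because
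$B_3$ has inhomogeneous Garside structures inside its Artin monoid
\cite[IX.2.4]{DDGKM}. We do not know whether a homogeneous Garside
structure can have atoms of a kind not covered here, even after an
automorphism of $B_n$.

The proof has two parts. A homogeneous Garside structure with
right-veering atoms writes a conjugate of
$\delta=\sigma_1\cdots\sigma_{n-1}$ as a product of $n-1$ atoms. In
\S3 we show that the factors of such a product must be the edges of a
planar tree. The reason is that $\delta$ has the least positive
fractional Dehn twist coefficient in $B_n$, so that its proper divisors
are split. In \S4 we show that least common multiples propagate along
this tree and determine the whole monoid.

\section{Right-veering braids and known monoids}

Let $n\ge3$. We regard $B_n$ as the mapping class group of a disk $D$
with $n$ punctures, relative to $\partial D$, and compose from right to
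left. The exponent sum is denoted by $e\colon B_n\to\Z$. We put
$$\delta=\sigma_1\sigma_2\cdots\sigma_{n-1},\qquad z=\delta^n.$$
The full twist $z$ generates the center. Standard facts about arcs and
twists can be found in \cite{FM}.

An {\em edge} is an isotopy class of embedded arcs that join two
punctures and avoid the others. We identify it with the positive half
twist along it, so that the edges are the conjugates of $\sigma_1$. A
{\em graph} is a set of edges. Two edges are {\em disjoint} if they can
be drawn without meeting, and {\em adjacent} if they can be drawn to
meet only in one common endpoint. A {\em planar spanning tree} is a set
of $n-1$ edges, pairwise disjoint or adjacent, that connects all the
punctures. Drawing its edges as hyperbolic geodesics embeds it in $D$.

Disjoint edges commute. Adjacent edges $a,b$ satisfy $aba=bab$.
Conversely, two distinct edges of a thrice-punctured disk that satisfy
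this relation are adjacent, by \cite[Proposition 3.13]{FM} in the
double branched cover. For adjacent $a,b$, the edge
$\lambda=b^{-1}ab=aba^{-1}$ joins the free ends of $a$ and $b$, and it
can be drawn as close to $a\cup b$ as we wish. It satisfies the {\em
triangular relation}
$$ab=b\lambda=\lambda a.$$
The side on which $\lambda$ passes the common endpoint depends only on
the order of $a$ and $b$. We choose the positive sense of rotation
around a puncture so that {\em $b^{-1}ab$ passes through the sector
swept from $a$ to $b$}. The edge $a^{-1}ba$ passes through the other
sector.

Fix two points of $\partial D$. A {\em cut} is an isotopy class,
relative to the endpoints, of embedded arcs from the first point to the
second that avoid the punctures and have punctures on both sides. An
edge fixes a cut if and only if the two can be drawn disjointly. Write
$\gamma<\gamma'$ if, in minimal position, $\gamma'$ starts to the right
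of $\gamma$. This is a total order on the cuts, and $B_n$ preserves it.
A braid $x$ is {\em right-veering} if $x(\gamma)\ge\gamma$ for every
cut $\gamma$ \cite{HKM,BG}. The right-veering braids form a monoid
$V_n$ that is invariant under conjugation and, with the usual sign
convention, contains all edges. If $x,y\in V_n$ then
$\gamma\le y(\gamma)\le xy(\gamma)$. Therefore
\begin{equation}\label{fix}
\text{a cut fixed by a product of right-veering braids is fixed by
each factor.}
\end{equation}

A {\em disk system} $U$ is a union of disjoint disks in the interior of
$D$ that covers the punctures, each disk containing at least one
puncture. Let $B(U)$ be the group of braids supported in $U$, and let
$|U|$ be the number of disks. This is also the number of orbits of
$B(U)$ on the punctures.

\begin{lem}\label{disks}
Let $U$ be a disk system.
\begin{enumerate}
\item There is a finite set of cuts such that $B(U)$ consists of the
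braids fixing each of them.
\item The stabilizer in $B(U)$ of a cut $\gamma$ is $B(U')$ for a disk
system $U'$. If this stabilizer is a proper subgroup, then $|U'|>|U|$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a finite family of cuts in minimal position, no three of which
cross pairwise. By the Alexander method \cite[Proposition 2.8]{FM}, a
braid fixing each member has a representative that is the identity on
their union. Choose a family $\Psi$ of $|U|-1$ cuts with disjoint
interiors, so that each complementary region contains one disk of $U$.
This gives (1).

For (2), put $\gamma$ in minimal position with $\Psi$. The union of
$\partial D$, $\Psi$ and $\gamma$ is connected, so its complementary
regions are disks. Shrink those that contain punctures to obtain $U'$.
The Alexander method shows that $B(U')$ is the required stabilizer.
Every region of $\Psi$ contains at least one disk of $U'$. If every
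region contains exactly one, then $U'$ is isotopic to $U$.
\end{proof}

Taking $|U|=n$, we see that only the identity fixes every cut. Hence
$V_n$ has no invertible element other than $1$. From (\ref{fix}) and
Lemma~\ref{disks}(1) we also obtain the following.

\begin{cor}\label{face}
If $x,y\in V_n$ and $xy\in B(U)$, then $x,y\in B(U)$.
\end{cor}

We next recall the fractional Dehn twist coefficient $\omega(x)$ of a
braid $x$. The references are \cite{Ma}, \cite[\S3]{HKM},
\cite[\S4]{IK} and, for surfaces with marked points, \cite[\S5]{IK2}.
Let $\Sigma$ be the piece adjacent to $\partial D$ in the
Nielsen--Thurston decomposition of $x$. It is a disk with $k$ holes,
each a puncture or a reducing curve, where $2\le k\le n$.
\begin{enumerate}
\item[(F1)] We have $\omega(z)=1$ and $\omega(x^m)=m\,\omega(x)$. If
$x(\gamma)\le y(\gamma)$ for every cut $\gamma$, then
$\omega(x)\le\omega(y)$.
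\item[(F2)] Suppose that $x$ is pseudo-Anosov on $\Sigma$, with $q$
prongs at $\partial D$. Then $\omega(x)\in\frac1q\Z$, and $q\le k-2$ by
the Euler--Poincar\'e formula. If $x$ is right-veering, then
$\omega(x)>0$.
\item[(F3)] Otherwise $x$ acts on $\Sigma$ as a rotation of some order
$q\le k$, and $\omega(x)\in\frac1q\Z$. If $\omega(x)=0$, then $x$ has a
representative that is the identity on $\Sigma$.
\end{enumerate}

Finally we describe the known monoids. For a submonoid $M$ of $B_n$,
write $f\preceq g$ if $f^{-1}g\in M$. A {\em Garside monoid} is a
cancellative monoid with Noetherian divisibility, with least common
multiples and greatest common divisors on both sides, and with an
element $\Delta$ whose left and right divisors coincide and form a
finite generating set \cite{DP,DDGKM}. A {\em Garside structure} on
$B_n$ is a Garside submonoid $M$ whose group of fractions is $B_n$. In
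this case $\preceq$ is a lattice order on $B_n$, the monoid $M$ is
generated by its finitely many atoms, and each element of $M$ has
finitely many divisors. Moreover a positive power of $\Delta$ is
central, and every braid is carried into $M$ by multiplication by a
large power of it. The structure is {\em homogeneous} if all
expressions of an element as a product of atoms have the same length.

Following \cite{HK}, an {\em Artin graph} is a planar spanning tree
that is a path. An {\em inner-complete graph} is the set of all sides
and diagonals of a convex $n$-gon whose vertices are the punctures, up
to an orientation-preserving homeomorphism of $D$. We call the monoids
they generate {\em Artin monoids} and {\em band monoids}. They are the
conjugates of the monoids of \cite{Ga} and \cite{BKL}, and they are
homogeneous Garside structures. By these two papers, the least common
right multiple of two distinct generators $a,b$ is as follows:
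\begin{enumerate}
\item[(L1)] $ab$, if they are disjoint;
\item[(L2)] $aba$, if they are adjacent in an Artin graph;
\item[(L3)] $ab$, if they are adjacent in an inner-complete graph and
are named so that $b^{-1}ab$ is the third side of their triangle;
\item[(L4)] a conjugate of $\sigma_1\sigma_2\sigma_3$, if they are
crossing diagonals of an inner-complete graph. Such diagonals are not
disjoint.
\end{enumerate}

\section{Planar trees from factorizations of $\delta$}

\begin{lem}\label{split}
If $\delta=xy$ with $x,y\in V_n$ and $x\ne1$, then $y$ fixes a cut.
\end{lem}
\begin{proof}
We have $\gamma\le y(\gamma)\le\delta(\gamma)$ for every cut $\gamma$.
So $0\le\omega(y)\le1/n$ by (F1). In the situation of (F2) we would
have $\omega(y)\ge1/(n-2)$. Thus $y$ is as in (F3).

Suppose that $\omega(y)>0$. Then $1/n\ge\omega(y)\ge1/q\ge1/k\ge1/n$,
so $q=k=n$. Hence there are no reducing curves and $y^n$ is a power of
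$z$. Since $\omega(y^n)=1$, we get $y^n=z$. On the other hand $x$ moves
some cut, so $y(\gamma)<\delta(\gamma)$ for some $\gamma$. It follows
that
$$y^n(\gamma)\le\delta^{n-1}y(\gamma)<\delta^n(\gamma)=z(\gamma),$$
a contradiction. Therefore $\omega(y)=0$, and $y$ fixes every cut that
lies in $\Sigma$. Such a cut exists because $k\ge2$.
\end{proof}

The next theorem is the main result of this section. For $n=3$ and
factors that are assumed to be edges, it follows from the work of
Orevkov \cite{Or}.

\begin{thm}\label{tree}
Suppose that $\delta=x_1x_2\cdots x_r$, where the $x_i$ are nontrivial
right-veering braids. Then $r\le n-1$. If $r=n-1$, then the $x_i$ are
the edges of a planar spanning tree.
\end{thm}
\begin{proof}
The proof has three steps.

\subsection*{I. The number of factors}
Fix $j$ and put $w=x_1\cdots x_{j-1}$. Then
$$\delta=(wx_jw^{-1})\,(x_1\cdots x_{j-1}x_{j+1}\cdots x_r).$$
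By Lemma~\ref{split} and (\ref{fix}), there is a cut $\eta_j$ that is
fixed by $x_i$ for all $i\ne j$. The braid $\delta$ permutes the
punctures transitively, so it fixes no cut. Hence $x_j$ does not fix
$\eta_j$.

Let $S\subseteq\{1,\ldots,r\}$. By Lemma~\ref{disks}(2), the braids
that fix $\eta_j$ for all $j\notin S$ form a group $B(U_S)$. If
$i\in S$, then $x_i$ lies in $B(U_S)$ and moves $\eta_i$, and the
stabilizer of $\eta_i$ in $B(U_S)$ is $B(U_{S\setminus\{i\}})$.
Therefore
$$|U_{S\setminus\{i\}}|>|U_S|\qquad\text{for } i\in S.$$
A disk system has between $1$ and $n$ disks, so $r\le n-1$.

From now on let $r=n-1$. Every $S$ lies in a maximal chain of subsets,
so the inequalities force
\begin{equation}\label{count}
|U_S|=n-|S|\qquad\text{for all } S.
\end{equation}

\subsection*{II. The factors are edges}
By (\ref{count}), $U_{\{i\}}$ consists of one twice-punctured disk and
of once-punctured disks. So $x_i$ is a power of an edge. The exponent
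is positive because $x_i$ is nontrivial and right-veering. The
exponents add up to $e(\delta)=n-1$, so every $x_i$ is an edge. The
corresponding $n-1$ transpositions multiply to an $n$-cycle. Hence the
$x_i$ form an abstract tree on the punctures.

For $i\ne j$, the system $U_{\{i,j\}}$ has $n-2$ disks. Apart from
once-punctured disks, it consists of two twice-punctured disks or of
one thrice-punctured disk. Consequently:
\begin{enumerate}
\item[(a)] two factors with no common endpoint are disjoint;
\item[(b)] two factors with a common endpoint lie in a thrice-punctured
disk.
\end{enumerate}

\subsection*{III. Factors with a common endpoint are adjacent}
Let $a=x_i$ and $b=x_j$, with $i<j$, have a common endpoint, and let
$E$ be the disk given by (b). It suffices to prove that $aba=bab$. We
may assume that $n\ge4$, since for $n=3$ we can pass to the
factorization $x_1x_2\sigma_3$ in $B_4$.

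Move the factors lying between $a$ and $b$ to the right of $b$,
conjugating them by $b$. We obtain a factorization of $\delta$ into
$n-1$ edges in which $a$ and $b$ are consecutive. Define edges $t_m$ of
$E$, for $m\in\Z$, by
$$t_0=a,\qquad t_1=b,\qquad t_{m+1}=t_m^{-1}t_{m-1}t_m.$$
Then $t_mt_{m+1}=ab$ for all $m$. So we may replace $a,b$ by
$t_m,t_{m+1}$ without changing the other factors, and (a) applies to
each resulting factorization. The endpoints of $t_m$ run with period
three through the three pairs of punctures of $E$.

The factors form a tree and $n\ge4$. So one of the other factors, say
$x$, has one endpoint $v$ inside $E$ and its other endpoint outside.
Choose $m$ so that $v$ is not an endpoint of $t_m$. By (a), both $t_m$
and $t_{m+3}$ are disjoint from $x$. Draw these three edges and
$\partial E$ as geodesics. Then $t_m$ and $t_{m+3}$ lie in $E$, and
they miss the subarc of $x$ that runs from $v$ to its first point on
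$\partial E$. Cutting $E$ along this subarc leaves a twice-punctured
disk, which contains only one edge. Hence $t_m=t_{m+3}$.

The relation $t_mt_{m+1}=ab$ shows that each term of the sequence
determines its two neighbors. So $t_3=t_0$, and
$$aba=t_0t_1t_3=t_1t_2t_3=bab.$$
\end{proof}

\begin{cor}\label{short}
\begin{enumerate}
\item Let $y$ be conjugate to $\sigma_1\cdots\sigma_k$. A factorization
of $y$ into nontrivial right-veering braids has at most $k$ factors. If
it has $k$ factors, they are edges that are pairwise disjoint or
adjacent.
\item Let $a,b$ be adjacent edges and $\lambda=b^{-1}ab$. The only
factorizations of $ab$ into two nontrivial right-veering braids are
$a\cdot b$, $b\cdot\lambda$ and $\lambda\cdot a$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), conjugate, append the factors
$\sigma_{k+1},\ldots,\sigma_{n-1}$ and apply Theorem~\ref{tree}.

For (2), let $ab=uw$ be such a factorization. By (1) and
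Corollary~\ref{face}, $u$ and $w$ are adjacent edges in the
thrice-punctured disk around $a\cup b$. So the pair $(u,w)$ is
conjugate to $(a,b)$ in the braid group $B_3$ of this disk. The
conjugating element commutes with $ab$. Now $B_3$ modulo its center is
the free product $\Z/2*\Z/3$, in which $ab$ generates a factor $\Z/3$,
and $(ab)^3$ generates the center. Hence the conjugating element is a
power of $ab$. Conjugation by $ab$ permutes $a,b,\lambda$ cyclically.
\end{proof}

\section{Least common multiples}

Let $M$ be a submonoid of $V_n$. The relation $\preceq$ is then a
partial order on $B_n$, invariant under left multiplication. We say
that $M$ has {\em conditional lcms} if any two elements $f,g\in M$ that
have a common upper bound have a least one, written $f\vee g$. Until
the end of the proof of Theorem~\ref{rigid}, {\em $M$ is a submonoid of
$V_n$ with conditional lcms.} We will often use Corollary~\ref{face} in
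the following form:
\begin{equation}\label{support}
\text{if } f\in M,\ f\preceq g \text{ and } g\in B(U),\text{ then }
f\in B(U).
\end{equation}

\begin{lem}\label{pair}
Let $a,b$ be edges in $M$.
\begin{enumerate}
\item If they are disjoint, then $a\vee b=ab$.
\item If they are adjacent, then $a\vee b$ is one of $ab$, $ba$, $aba$.
It equals $ab$ if and only if $b^{-1}ab\in M$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $a\vee b$ exists. By Corollary~\ref{short}(1), an edge is
not a product of two nontrivial elements of $M$. So $a\vee b=au=bu'$
with nontrivial $u,u'\in M$. If $ab$ is a common upper bound of $a$ and
$b$, then $u\preceq b$, so $u=b$ and $a\vee b=ab$. This proves (1) and
the last assertion of (2).

For adjacent edges write $aba=bab=(a\vee b)w$ with $w\in M$. Then
$uw=ba$ and $u'w=ab$. If $w\ne1$, Corollary~\ref{short}(2) gives
$$w\in\{a,\ b,\ a^{-1}ba\}\cap\{a,\ b,\ aba^{-1}\}.$$
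Since $a^2$ does not commute with $b$, this intersection is $\{a,b\}$.
Hence $a\vee b$ is $ab$ or $ba$.
\end{proof}

For adjacent edges $a,b\in M$, write $a\to b$ if $a\vee b=ab$. Call the
pair {\em short} if $a\to b$ or $b\to a$; the two cannot hold together.
By Lemma~\ref{pair},
\begin{equation}\label{fail}
\text{if } a\to b \text{ fails, then } ba\preceq a\vee b.
\end{equation}

A {\em star} consists of three pairwise adjacent edges with a common
endpoint. The next lemma starts from Sergiescu's relation for a star
\cite{Se}, a variant of which is also the first obstruction used in
\cite{HK}.

\begin{lem}\label{star}
Let $a,b,c\in M$ form a star, listed in positive cyclic order. After a
cyclic permutation of the names, we have $a\to b$, $b\to c$ and
$a\to c$.
\end{lem}
\begin{proof}
Let $v$ be the common endpoint. Put
$$\lambda=b^{-1}ab,\qquad\mu=c^{-1}bc,\qquad\nu=a^{-1}ca.$$
These edges join the free ends of the star and pass through its three
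sectors. They are disjoint from $c$, $a$ and $b$ respectively. In
particular
$$abca=b\lambda ca=bc\lambda a=bcab,$$
and so $a\vee b\preceq bcab$.

Suppose that $a\to b$ and $c\to a$ both fail. By (\ref{fail}),
$ba\preceq bcab$, that is, $a\preceq cab$. Hence $c\vee a\preceq cab$,
and (\ref{fail}) gives $ac\preceq cab=a\nu b$. Thus $c\preceq\nu b$.
But $\nu b$ is supported in two disjoint disks around $\nu$ and $b$,
and $c$ has one endpoint in each. This contradicts (\ref{support}).

By cyclic symmetry, at most one of $a\to b$, $b\to c$, $c\to a$ fails.
We may therefore assume that $a\to b$ and $b\to c$, so that
$\lambda,\mu\in M$. From
$$abc=b\lambda c=bc\lambda=c\mu\lambda$$
we get $a\vee c\preceq c\mu\lambda$. If $a\to c$ fails, then
(\ref{fail}) gives $a\preceq\mu\lambda$. But $\lambda$ and $\mu$ are
adjacent, and $\mu\lambda$ is supported in the disk around
$\lambda\cup\mu$, which does not contain $v$. This contradicts
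(\ref{support}) again.
\end{proof}

The following lemma is the usual passage, going back to \cite{Ga}, from
least common multiples of generators to those of arbitrary elements.

\begin{lem}\label{compare}
Let $M_0\subseteq M$ be an Artin monoid or a band monoid, and let
$\vee_0$ denote the least common right multiple in $M_0$. If
$a\vee b=a\vee_0b$ for all generators $a,b$ of $M_0$, then $M=M_0$.
\end{lem}
\begin{proof}
We show that $f\vee g=f\vee_0g$ for all $f,g\in M_0$, by induction on
the exponent sum of $h=f\vee_0g$. This is clear if $f$ or $g$ is
trivial. Otherwise choose generators $a$ and $b$ that left-divide $f$
and $g$ in $M_0$. Put
$$d=a\vee_0b=a\vee b,\qquad f_1=f\vee_0d,\qquad g_1=g\vee_0d.$$
The pairs $(f,d)$, $(g,d)$ and $(f_1,g_1)$ have the nontrivial common
left divisors $a$, $b$ and $d$ in $M_0$, and all their members divide
$h$ in $M_0$. Cancel the common divisor and apply the induction
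hypothesis. This gives
$$f\vee d=f_1,\qquad g\vee d=g_1,\qquad f_1\vee g_1=f_1\vee_0g_1=h.$$
Since $d=a\vee b\preceq f\vee g$, it follows that $h\preceq f\vee g$.
As $h$ is an upper bound of $f$ and $g$, equality holds.

Now let $m\in M$. Since $M_0$ is a Garside structure, $m=f^{-1}g$ for
some $f,g\in M_0$. Then $f\preceq g$, so $f\vee_0g=f\vee g=g$. Hence
$m\in M_0$.
\end{proof}

\begin{thm}\label{rigid}
Let $M$ be a monoid of right-veering $n$-braids with conditional lcms.
If $M$ contains a planar spanning tree, then $M$ is an Artin monoid or
a band monoid.
\end{thm}
\begin{proof}
We first show that if a planar spanning tree $T\subseteq M$ has one
short pair, then all its adjacent pairs are short. Since $T$ is
connected, it suffices to pass from a short pair $\{a,b\}$ to an
adjacent pair $\{b,c\}$ with $c\ne a$. If $a,b,c$ form a star, apply
Lemma~\ref{star}. Otherwise $a$ and $c$ are attached at opposite ends
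of $b$. One of $b^{-1}ab$ and $a^{-1}ba$ lies in $M$. It runs close to
$a\cup b$, so it forms a star with $b$ and $c$, and Lemma~\ref{star}
applies again. There are now two cases.

\subsection*{I. Some planar spanning tree in $M$ has no short pair}
By Lemma~\ref{star}, this tree has no vertex of valency three or more.
So it is an Artin graph. By Lemma~\ref{pair}, the least common
multiples of its edges in $M$ are those listed in (L1) and (L2).
Lemma~\ref{compare} shows that $M$ is an Artin monoid.

\subsection*{II. Every planar spanning tree in $M$ has a short pair}
Then all adjacent pairs in all these trees are short. Choose such a
tree $T$ and a vertex $v$ so that the valency of $v$ is as large as
possible. We claim that every edge of $T$ ends at $v$.

If not, some edge $a$ of $T$ joins $v$ to a vertex $v'$ of valency at
least two. Let $b$ be the edge that follows $a$ in the cyclic order at
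$v'$, and let $c$ be the edge that precedes $a$. Then $a\to b$ or
$c\to a$. If $b=c$, this holds because $\{a,b\}$ is short, and if
$b\ne c$, it holds by Lemma~\ref{star}. Suppose that $a\to b$. The edge
$b^{-1}ab$ lies in $M$ and passes $v'$ through a sector that contains
no edge of $T$. Replacing $b$ by $b^{-1}ab$ gives a planar spanning
tree in $M$ in which $v$ has larger valency. If $c\to a$, we replace
$c$ by $a^{-1}ca$ in the same way. This contradiction proves the claim.

By Lemma~\ref{star}, the relation $\to$ is a total order on the edges
of $T$, and every increasing triple is in positive cyclic order at $v$.
Number the edges $s_1,\ldots,s_{n-1}$ so that $s_i\to s_j$ for $i<j$.
After a homeomorphism of $D$, the punctures are the vertices of a
convex $n$-gon, the $s_i$ are the chords issuing from $v$, and for
$i<j$ the sector from $s_i$ to $s_j$ points into the polygon. The chord
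joining the free ends of $s_i$ and $s_j$ is then $s_j^{-1}s_is_j$,
which lies in $M$. Thus $M$ contains an inner-complete graph, and with
it a band monoid $M_0$.

We check the hypothesis of Lemma~\ref{compare}. For disjoint or
adjacent chords it follows from (L1), (L3) and Lemma~\ref{pair}. Let
$a,b$ be crossing diagonals, and write
$$a\vee b=au,\qquad a\vee_0b=auw,\qquad u,w\in M.$$
Here $u\ne1$, since $b\preceq a$ is impossible for distinct edges.
Suppose that $w\ne1$. By (L4) and Corollary~\ref{short}(1), $u$ is an
edge that is adjacent to $a$ or disjoint from $a$. We apply
(\ref{support}) to $b\preceq au$. If $u$ is adjacent to $a$, then $a$
and $b$ lie in one thrice-punctured disk, although they have four
distinct endpoints. If $u$ is disjoint from $a$, then $b=u$, although
$a$ and $b$ are not disjoint. So $w=1$, and Lemma~\ref{compare} gives
$M=M_0$.
\end{proof}

In particular, a monoid with conditional lcms that lies between the
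positive braids and the right-veering braids is an Artin monoid or a
band monoid. The upper bound $V_n$ cannot be removed. Indeed, the
nonnegative elements of Dehornoy's left order \cite{De} form a monoid
that contains the positive braids and is totally ordered by
divisibility.

It remains to find a planar spanning tree. The second half of the next
proof is a standard device of Garside theory for conjugating a periodic
element into the monoid.

\begin{lem}\label{root}
Let $M$ be generated by a set $X$ of right-veering braids of exponent
sum one, and suppose that any two braids have a least upper bound for
$\preceq$. If $X$ is finite, or if $M$ contains a positive power of
$z$, then $M$ contains a conjugate of $\delta$.
\end{lem}
\begin{proof}
The set $X$ consists of the elements of $M$ of exponent sum one. It
generates $B_n$ as a group, because $1$ and any given braid have a
common upper bound.

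Suppose first that $X$ is finite, and put $p=1\vee z$. Then
$g\vee gz=gp$ for every braid $g$. Since $z$ is central, $g\preceq h$
implies $gz\preceq hz$, and hence $gp\preceq hp$. Taking $g=1$ gives
$p^{-1}Mp\subseteq M$. So conjugation by $p$ maps the finite set $X$
injectively into itself, and a positive power of $p$ is central. As
$e(p)\ge e(z)>0$, this is a positive power of $z$, and it lies in $M$.

In either case, then, $\delta^N\in M$ for some $N>0$. Put
$$g=\delta^{-1}\vee\delta^{-2}\vee\cdots\vee\delta^{-N}.$$
Then $\delta g=1\vee\delta^{-1}\vee\cdots\vee\delta^{-(N-1)}$. Since
$\delta^{-N}\preceq1$, we have $g\preceq\delta g$. That is,
$g^{-1}\delta g\in M$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a set of right-veering $n$-braids of exponent sum one, for
example an arbitrary graph, and let $M$ be the monoid generated by $X$.
Assume that $X$ is finite or that $M$ contains a positive power of $z$.
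Then the following are equivalent:
\begin{enumerate}
\item $X$ is an Artin graph or an inner-complete graph;
\item $M$ is a Garside structure on $B_n$;
\item any two braids have a least upper bound for $\preceq$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ were recalled in
\S2. Assume (3). By Lemma~\ref{root}, $M$ contains a conjugate of
$\delta$. This conjugate has exponent sum $n-1$, so it is a product of
$n-1$ elements of $X$. By Theorem~\ref{tree} and the invariance of
$V_n$ under conjugation, these elements form a planar spanning tree.
Condition (3) also implies that $M$ has conditional lcms. So $M$ is an
Artin monoid or a band monoid by Theorem~\ref{rigid}. Finally, $X$ is
the set of elements of $M$ of exponent sum one, which gives (1).
\end{proof}

\begin{cor}\label{garside}
Let $M$ be a Garside structure on $B_n$, where $n\ge3$.
\begin{enumerate}
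\item If $M$ is homogeneous and its atoms are right-veering, then $M$
is an Artin monoid or a band monoid.
\item If every atom is conjugate to $\sigma_1$ or to $\sigma_1^{-1}$,
then $M$ or its image under the automorphism
$\sigma_i\mapsto\sigma_i^{-1}$ is an Artin monoid or a band monoid.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The length in atoms extends to a homomorphism $B_n\to\Z$ that takes
the value $1$ on the atoms. So it is $e$ or $-e$. A positive power of
the Garside element is central, and so equals $z^i$ with $i\ne0$. This
power is right-veering, so $i>0$. Hence the length is $e$, and
Theorem~\ref{main} applies.

(2) By Theorem~\ref{main}, it is enough to show that the two signs do
not both occur. If they do, there are an atom $a$ and a braid $g$ with
$g^{-1}a^{-1}g\in M$. Then $a^mg\preceq g$ for all $m\ge0$. Choose a
central element $w$ with $gw\in M$. We get
$$a^m\preceq a^mgw\preceq gw\qquad\text{for all } m\ge0.$$
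So $gw$ has infinitely many divisors in $M$, which is impossible.
\end{proof}

\end{document}
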